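\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\tg}{\tilde g}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Hyperbolic positive mass theorem with arbitrary ends]
{A short proof of the hyperbolic positive mass theorem with arbitrary ends}
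\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that an asymptotically hyperbolic end of a complete manifold with $n\geq 4$ and $R_g\geq -n(n-1)$ has future-directed causal or vanishing energy-momentum vector, whatever the other ends are. A linear Dirichlet problem turns negative energy into an inequality on a round sphere. A Dirichlet problem for the Jang equation then shows that this inequality contradicts the asymptotically flat Riemannian positive mass theorem. The same argument gives the quantitative shielding theorem.
\end{abstract}

\maketitle

\section{Introduction}

The positive mass theorem of Schoen and Yau \cite{SY1} and Witten \cite{W} says that non-negative scalar curvature forces an asymptotically flat manifold to have non-negative mass. Lesourd, Unger and Yau \cite{LUY} and Lee, Lesourd and Unger \cite{LLU} found that the other ends of the manifold need only be complete. Building on \cite{HSY,BHHSZ}, Brendle and Wang \cite{BW1} proved this Riemannian theorem in all dimensions.

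\medskip

For an asymptotically hyperbolic end, the mass is replaced by the energy-momentum vector of Wang \cite{XW} and Chru\'sciel and Herzlich \cite{CH}, who established its causal character on spin manifolds. Chai and Wan \cite{CW} allowed arbitrary ends in the spin case. Without spinors, the problem was studied by deformation and gluing in \cite{ACG,CGNP,CD19} and by the Jang equation in \cite{S,L}. Tsang \cite{T} then obtained the following two theorems. The purpose of this paper is to prove them by a simpler method.

\begin{thm}[cf. \cite{T}]\label{main}
Let $(M^n,g)$, $n\geq 4$, be complete with $R_g\geq -n(n-1)$, and let $\mE$ be an asymptotically hyperbolic end of H\"older type $(\alpha,\delta)$, with $\alpha\in(0,1)$ and $\delta>\frac n2$. Then the energy-momentum vector of $\mE$ is future-directed causal or zero.
\end{thm}

\begin{thm}[Quantitative shielding, cf. \cite{T} Theorem 1.1]\label{QST}
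Let $\mE$ be such an end of a possibly incomplete manifold $(M^n,g)$, $n\geq 4$. Take open neighbourhoods $U_0,U_1,U_2$ of $\mE$ with $\overline{U_2}\subset U_1$, $\overline{U_1}\subset U_0$ and $\overline{U_0\setminus\mE}$ compact. Put $D_0=\dist(\p U_0,U_1)$ and $D_1=\dist(U_2,\p U_1)$. Suppose that
\begin{enumerate}
\item $R_g+n(n-1)\geq 0$ on $U_0$, and
\item $R_g+n(n-1)>\frac{4}{D_0D_1}$ on $\overline{U_1}\setminus U_2$.
\end{enumerate}
Then the energy-momentum vector of $\mE$ is future-directed causal or zero.
\end{thm}

The proof in \cite{T} starts with a density theorem for Wang's asymptotics. It continues with the localised gluing of \cite{CD15}, the Maskit gluing of \cite{CD19} and the deformations of \cite{CGNP} and \cite{ACG}. It ends with a density theorem for asymptotically flat initial data sets, the blow-up analysis of the Jang equation, and \cite{HSY,BW1}. For manifolds with one end, Hirsch, Khuri, Lesourd and Zhang \cite{HKLZ} instead use the density theorem of \cite{DS}, the asymptotic analysis of \cite{S,L}, a dimension bound for the singular set of the Jang surface, and \cite{BW1}. In that case one may also combine \cite{CD19} with the spacetime theorems of \cite{BW2,HKLZ}.

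\medskip

Of all these ingredients we keep only the Riemannian theorem of \cite{BW1}, which is common to the three approaches. Everything else is proved below from the maximum principle and textbook elliptic theory. We work at a finite sphere instead of at infinity, by means of the following inequality of Liu--Yau type.

\begin{thm}[Quasi-local inequality, cf. \cite{LY}]\label{QL}
Let $(\Omega^n,g)$, $n\geq 4$, be a complete manifold whose boundary $S$ is isometric to a round sphere of radius $\rho$ and has mean curvature $H$. Let $\kappa>0$ be a smooth function with
\[
R_g+n(n-1)\kappa^2>2(n-1)|d\kappa|\quad\text{on }\Omega,\qquad H>(n-1)\kappa\quad\text{on }S.
\]
Set
\begin{equation}\label{zeta}
\zeta=\sqrt{H^2-(n-1)^2\kappa^2}-\frac{n-1}{\rho}.
\end{equation}
If $4\rho\zeta\geq-1$, then $\int_S(\zeta-4\rho\zeta^2)\leq 0$.
\end{thm}

For Theorem \ref{main}, a constant $\kappa$ is enough. Two observations keep the proof short.

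First, suppose the energy is negative. We cut the metric off to the hyperbolic one and repair the scalar curvature by a conformal factor which solves a linear equation and \emph{equals one on a large sphere}. That sphere stays exactly round, and Green's formula shows that it violates the conclusion of Theorem \ref{QL}. No asymptotic expansion is needed, and spacelike and past-pointing vectors are treated together.

Second, since $\kappa>0$, solutions of the regularised Jang equation with zero boundary values are non-positive. A single gradient estimate then yields a smooth complete Jang graph in every dimension, so no singular set has to be studied.

\begin{rem}
The closest earlier argument is that of Chen, Wang and Yau \cite[Theorem 4.2]{CWY}. In dimension three, with a compact core and a prescribed expansion of the metric, they deduce the causal property from the Liu--Yau mass of large spheres. The scheme of Theorem \ref{QL} is due to Liu and Yau \cite{LY}, and rests on \cite{SY2,ST,Miao}. The use of the sign of the trace to bound the Jang solution on one side appears in Metzger \cite{Me}, and the gradient estimate is Korevaar's \cite{K}, as adapted by Eichmair \cite{E}. For compact $\Omega$ and $\kappa=1$, a proper Jang graph in all dimensions was constructed by Jiang and Wang \cite[Lemma 4.1]{JW} in their study of the hyperspherical radius. Cutting off and correcting conformally is the usual idea behind density theorems (cf. \cite{DGS}), and the shielding function comes from \cite{LUY,LLU}. To our knowledge, what is new here is the reduction in Proposition \ref{round}, and its combination with a Jang graph over a non-compact manifold.
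\end{rem}

\begin{rem}
The paper \cite{T} also treats asymptotically flat initial data sets, inner boundaries and locally hyperbolic ends. We neither use nor reprove those results.
\end{rem}

Section \ref{Prelim} fixes the notation and states the theorem we quote. The round boundary is prepared in Section \ref{Prep} and the Jang graph in Section \ref{Jang}. Theorem \ref{QL} is proved in Section \ref{AF}, and Theorems \ref{main} and \ref{QST} in Section \ref{Complete}.

\section{Preliminaries}\label{Prelim}

Manifolds are smooth and connected, with smooth metrics, and have no boundary unless one is mentioned. Completeness means completeness as a metric space. The mean curvature of a boundary is taken with respect to the outward normal, so that it is $n-1$ for the Euclidean unit ball. We write $b=dr^2+\sinh^2 r\,g_{\mathbb S^{n-1}}$ for the metric of $\HH^n$.

\begin{defn}
An end $\mE$ of $(M^n,g)$, identified with $\{r\geq r_0\}\subset\HH^n$, is \emph{asymptotically hyperbolic of H\"older type} $(\alpha,\delta)$, $\delta>\frac n2$, if the $C^{2,\alpha}$ norm of $h=g-b$ on unit balls is $O(e^{-\delta r})$ and $(R_g+n(n-1))\cosh r$ is integrable on $\mE$.
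\end{defn}

We may lower $\delta$ so that $\frac n2<\delta<n$. Of the H\"older bound we only use
\begin{equation}\label{decay}
|h|+|\nabla h|+|\nabla^2h|\leq Ce^{-\delta r}.
\end{equation}
Let $V_0=\cosh r$ and $V_i=x^i\sinh r$, where $x\in\mathbb S^{n-1}$. For $V$ in the span of these functions put, with all operations taken with respect to $b$,
\[
\UU(V,h)=V(\dv h-d\tr h)+(\tr h)\,dV-h(\nabla V,\cdot).
\]
The \emph{energy-momentum vector} $\m=(m_0,\dots,m_n)$ is given by
\[
m_\beta=\lim_{s\to\infty}\int_{\{r=s\}}\UU(V_\beta,h)(\p_r).
\]
The linearisation of the scalar curvature at $b$ is $\dv\dv h-\Delta\tr h+(n-1)\tr h$, and $\nabla^2V=Vb$. Hence any tensor $h$ obeying \eqref{decay} satisfies, for large $r$,
\begin{equation}\label{flux}
V\,(R_{b+h}+n(n-1))=\dv\UU(V,h)+O(e^{(1-2\delta)r}).
\end{equation}
For $h=g-b$, it follows that $\dv\UU(V,h)$ is integrable. So the limits above exist and can be computed on spheres about any centre.

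Suppose $\m$ is neither future-directed causal nor zero, that is, $m_0<|(m_1,\dots,m_n)|$. Then $\sum a_\beta m_\beta<0$ for some future unit timelike vector $a$. The function $\sum a_\beta V_\beta$ equals $\cosh\dist_b(o,\cdot)$ for a point $o\in\HH^n$. Taking $o$ as the new origin changes $r$ by a bounded amount and preserves the asymptotic conditions. Thus \emph{in proving Theorems \ref{main} and \ref{QST} we only have to exclude $m_0<0$.}

\medskip

Now let $(N,G)$ be a complete manifold with an end $E$ isometric to $\{|x|\geq\rho\}\subset\R^n$. Call $\phi\in C^\infty(N)$ \emph{admissible} if it is constant near the infinity of $E$ and vanishes outside the union of $E$ and a compact set. We use the Riemannian positive mass theorem in the following form.

\begin{thm}[\cite{BW1} Theorem 1.5]\label{BW}
Let $n\geq4$ and let $(N^n,G)$ be as above. Let $Q>0$ be a smooth function on $N$, equal to a multiple of $|x|^{-n-1}$ near the infinity of $E$. Then the inequality
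\[
\int_N|d\phi|^2+\tfrac12R_G\,\phi^2\geq\int_NQ\phi^2
\]
cannot hold for all admissible $\phi$.
\end{thm}

In the language of \cite{BW1}, $(N,G,1,Q)$ would otherwise be an $n$-dataset of mass zero, whereas every $n$-dataset has strictly positive mass.

\section{Preparation of a round boundary from negative energy}\label{Prep}

No sign condition on the scalar curvature is needed in this section.

\begin{prop}\label{round}
Let $(M^n,g)$, $n\geq 3$, be complete with an asymptotically hyperbolic end for which $m_0<0$, and let $\eps\in(0,1)$. Then there are $s>1/\eps$ and a metric $\tg$ on $\Omega=M\setminus\{r>s\}$ with the following properties.
\begin{enumerate}
\item $(1-\eps)g\leq\tg\leq(1+\eps)g$. In particular, $(\Omega,\tg)$ is complete.
\item $R_{\tg}+n(n-1)\geq\omega\,(R_g+n(n-1))$ for a function $\omega\geq0$ with $|\omega-1|\leq\eps$ outside $\{r>1/\eps\}$.
\item The boundary $S$ of $(\Omega,\tg)$ is a round sphere of radius $\rho=\sinh s$ with $H>n-1$. The function $\zeta$ given by \eqref{zeta} with $\kappa=1$ satisfies
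\[
4\rho|\zeta|<1\qquad\text{and}\qquad\int_S(\zeta-4\rho\zeta^2)>0.
\]
\end{enumerate}
\end{prop}

The proof uses two radii, $\lambda>1/\eps$ and $s\geq\lambda+2$. Constants $C$ and terms $o(1)$, which refer to $\lambda\to\infty$, are uniform in $s$.

\subsection{Cutting off to a hyperbolic end}
Let $\chi:M\to[0,1]$ be a smooth cut-off function which equals $1$ outside $\{r>\lambda\}$, vanishes on $\{r\geq\lambda+1\}$, and has $C^2$ norm bounded independently of $\lambda$. Put
\[
g_\lambda=\chi g+(1-\chi)b,\qquad F=R_{g_\lambda}+n(n-1)-\chi\,(R_g+n(n-1)).
\]
Then $F$ is supported in $\{\lambda\leq r\leq\lambda+1\}$ and $|F|\leq Ce^{-\delta\lambda}$. Integrate \eqref{flux} for the tensor $\chi h$ over this annulus. The flux through the outer sphere is zero, and the flux through the inner sphere tends to $m_0$. The remainder is $O(e^{(n-2\delta)\lambda})$, as is the effect of changing the volume form from that of $b$ to that of $g_\lambda$. Since $(R_g+n(n-1))\cosh r$ is integrable, we obtain
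\begin{equation}\label{intF}
\int_MF\cosh r\,d\mu_{g_\lambda}=-m_0+o(1).
\end{equation}

\subsection{A linear Dirichlet problem}
Let $c_n=\frac{4(n-1)}{n-2}$, and write $\Delta$ for the Laplacian of $g_\lambda$. We solve
\begin{equation}\label{linear}
c_n(\Delta v-nv)=F\,(1+v)\quad\text{in }\Omega,\qquad v=0\quad\text{on }S.
\end{equation}
For large $\lambda$ we have $nc_n+F\geq1$. So the equation can be solved with zero boundary values on each member of a smooth compact exhaustion of $\Omega$, and the maximum principle gives
\begin{equation}\label{vsmall}
|v|\leq\sup|F|\leq Ce^{-\delta\lambda}.
\end{equation}
By Schauder estimates, a subsequence converges to a smooth solution of \eqref{linear} satisfying \eqref{vsmall}.

Set $u=1+v$, $p=\frac{n+2}{n-2}$ and $\tg=u^{\frac4{n-2}}g_\lambda$. By convexity, $n(n-1)(u^p-u)\geq nc_nv$. Therefore
\begin{align*}
u^p\,(R_{\tg}+n(n-1))&=-c_n\Delta v+(R_{g_\lambda}+n(n-1))u+n(n-1)(u^p-u)\\
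&\geq\chi\,(R_g+n(n-1))\,u .
\end{align*}
So (1) and (2) hold for large $\lambda$, with $\omega=\chi u^{1-p}$.

\subsection{Mean curvature of the boundary}
Near $S$ we have $g_\lambda=b$, and $u=1$ on $S$. Thus $S$ is round of radius $\rho=\sinh s$ for $\tg$, and
\[
H=(n-1)\coth s+\xi,\qquad\text{where }\xi=\tfrac12c_n\,\p_rv.
\]

We first compute the integral of $\xi$. Fix a smooth function $V$ on $M$, supported in $\mE$ and equal to $\cosh r$ for $r\geq r_0+1$. The function $(\Delta-n)V$ is $O(e^{(1-\delta)r})$ and vanishes for $r\geq\lambda+1$. Green's formula, together with \eqref{intF}--\eqref{vsmall}, gives
\begin{align*}
2\int_S\xi\cosh s&=\int_\Omega VF(1+v)-c_n\int_\Omega v\,(\Delta-n)V\\
&=-m_0+o(1)+O(e^{(n-2\delta)\lambda}).
\end{align*}
We now fix $\lambda$ so large that $\int_S\xi\cosh s\geq|m_0|/4$ for every $s\geq \lambda+2$. From here on, constants may depend on $\lambda$ but not on $s$.

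Next we bound $\xi$. On $\{\lambda+1\leq r\leq s\}$ we have $(\Delta_b-n)v=0$, while the function $\beta(r)=e^{-nr}-e^{r-(n+1)s}$ satisfies
\[
(\Delta_b-n)\beta=(n-1)(\coth r-1)\beta'\leq0 .
\]
Also $\beta(s)=0$ and $\beta(\lambda+1)\geq\frac12e^{-n(\lambda+1)}$. Hence $|v|\leq C\beta$ on this annulus. Comparing derivatives at $r=s$ yields $\xi=O(\rho^{-n})$.

Finally,
\[
H^2-(n-1)^2=\Big(\frac{n-1}\rho+\xi\cosh s\Big)^2-\rho^2\xi^2 .
\]
So for large $s$ we have $H>n-1$ and $\zeta=\xi\cosh s+O(\rho^{3-2n})=O(\rho^{1-n})$. It follows that $\rho\zeta=O(\rho^{2-n})$ and
\[
\int_S(\zeta-4\rho\zeta^2)\geq\tfrac14|m_0|-C\rho^{2-n}.
\]
Thus (3) holds for large $s$, which proves Proposition \ref{round}. \qed

\section{A complete Jang graph}\label{Jang}

Let $(\Omega^n,g)$ be a manifold with boundary and $\kappa\geq0$ a smooth function. For $0\leq\tau\leq1$ consider the equation
\begin{equation}\label{jang}
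\dv(\theta\nabla f)=\kappa(n-1+\theta^2)+\tau f,\qquad\theta=(1+|df|^2)^{-1/2}.
\end{equation}
For $\tau=0$ this is the Jang equation of the initial data set $(\Omega,g,\kappa g)$. The term $\tau f$ is the regularisation of Schoen and Yau \cite{SY2}.

Let $\Sigma$ be the graph of a solution in $(\Omega\times\R,g+dt^2)$. It has unit normal $\nn=\theta(\p_t-\nabla f)$ and second fundamental form $A=\theta\nabla^2f$, and its mean curvature $H_\Sigma$ is the left side of \eqref{jang}. Write $D$ for the gradient on $\Sigma$ and put
\[
T=Dt=(1-\theta^2)\p_t+\theta^2\nabla f .
\]
Then, for any function $\psi$ on $\Omega$,
\begin{equation}\label{basic}
|T|^2=1-\theta^2,\qquad D\theta=-A(T),\qquad\dv_\Sigma T=\theta H_\Sigma,\qquad|T\psi|\leq\theta|d\psi|.
\end{equation}
Since $\p_t$ is parallel, $\theta=\langle\nn,\p_t\rangle$ satisfies the Jacobi equation
\[
\Delta_\Sigma\theta+(|A|^2+\Ric(\nn,\nn))\theta=-TH_\Sigma,
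\]
where $\Ric$ is the Ricci tensor of $\Omega\times\R$. With $L=\Delta_\Sigma+2\kappa\theta T$, equation \eqref{jang} turns this into
\begin{equation}\label{jacobi}
L\theta=-(|A|^2+\Ric(\nn,\nn))\theta-(n-1+\theta^2)\,T\kappa-\tau|T|^2 .
\end{equation}

\subsection{Existence}

\begin{lem}\label{compact}
Let $\Omega$ be compact with $H>(n-1)\kappa$ on $\p\Omega$, and let $0<\tau\leq1$. Then \eqref{jang} has a smooth solution with $f=0$ on $\p\Omega$, and the following estimates hold.
\begin{enumerate}
\item $-n\tau^{-1}\max\kappa\leq f\leq0$.
\item On each component of $\p\Omega$, $|df|$ is bounded in terms of $g$ and $\kappa$ near that component.
\item For smooth $\psi:\Omega\to\R$, we have $|df|\leq C$ on $\{f\geq\psi+1\}$. Here $C$ depends only on $g,\kappa,\psi$ on $\{\psi\leq0\}$ and on the bound in (2) for the components meeting this set.
\end{enumerate}
The bounds in (2) and (3) do not depend on $\tau$.
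\end{lem}

\begin{proof}
We first prove the estimates for an arbitrary smooth solution. For (1), evaluate \eqref{jang} at an interior maximum or minimum of $f$.

For (2), let $d$ be the distance to the component. Choose $d_0>0$ such that on $\{d\leq d_0\}$ the function $d$ is smooth and $-\Delta d>(n-1)\kappa$. On $\{d<d_0\}$ let $\underline f=\Lambda\log(1-d/d_0)$, and put $z=|d\underline f|\geq\Lambda/d_0$. For large $\Lambda$,
\[
\dv\frac{\nabla\underline f}{\sqrt{1+z^2}}=\frac{-z\,\Delta d}{\sqrt{1+z^2}}-\frac{z^2}{\Lambda(1+z^2)^{3/2}}>\kappa\Big(n-1+\frac1{1+z^2}\Big).
\]
The function $f-\underline f$ vanishes at $d=0$ and tends to $+\infty$ as $d\to d_0$. At an interior minimum, \eqref{jang} would give $\tau f>0$, contrary to (1). So $\underline f\leq f\leq0$, and $|df|\leq\Lambda/d_0$ on the component.

For (3), let $\eta=e^{K(t-\psi)}-1$ on $\Sigma$, with $K\geq1$ to be chosen. It suffices to bound $B=\max_\Sigma\eta/\theta$, and we may assume $B>0$. At a maximum point we have $\psi<f\leq0$, so $\eta$ is bounded there, and it remains to bound $\theta$ from below. If the point is on the boundary, (2) does this.

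At an interior point, \eqref{basic} and \eqref{jacobi} give $L\theta\leq C\theta$, and hence $L\eta\leq BL\theta\leq C\eta$. Moreover $|H_\Sigma|\leq n\kappa+|\psi|$, so $|L(t-\psi)|\leq C$. These constants do not depend on $K$. Since
\[
L\eta=e^{K(t-\psi)}\big(K^2|D(t-\psi)|^2+KL(t-\psi)\big),
\]
we get $K^2|D(t-\psi)|^2\leq C(K+1)$. Fix $K$ so large that this implies $|D(t-\psi)|\leq\frac12$. Then, by \eqref{basic},
\[
\tfrac12\geq T(t-\psi)\geq1-\theta\,(1+|d\psi|),
\]
which is the required lower bound for $\theta$.

For existence, replace $\kappa$ by $\sigma\kappa$ with $\sigma\in[0,1]$. The estimates above are uniform in $\sigma$, and $f=0$ is a solution for $\sigma=0$. The set of $\sigma$ for which a solution exists is open, because $\tau>0$ makes the linearised Dirichlet problem invertible. It is also closed. Indeed, (1) and (3), with $\psi$ a sufficiently negative constant, bound $f$ in $C^1$, and then \cite[Theorem 13.7]{GT} and Schauder estimates bound all derivatives.
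\end{proof}

\begin{prop}[cf. \cite{JW} Lemma 4.1]\label{graph}
Let $\Omega$ be complete, with compact boundary $S\neq\varnothing$ on which $H>(n-1)\kappa$. Then there is a continuous function $f:\Omega\to[-\infty,0]$ with $f=0$ on $S$, which is a smooth solution of \eqref{jang} with $\tau=0$ on $\{f>-\infty\}$. Its graph is closed in $\Omega\times\R$, and therefore complete.
\end{prop}

\begin{proof}
Take a smooth proper function $\psi_0:\Omega\to[0,\infty)$. Exhaust $\Omega$ by compact smooth domains $\Omega_j$, each containing a neighbourhood of $S$. In a thin collar of $\p\Omega_j\setminus S$, multiply $g$ by a conformal factor which equals $1$ on this boundary and has large outward derivative. Then $H>(n-1)\kappa$ on all of $\p\Omega_j$, and any given compact set is unaffected for large $j$. Let $f_j$ be the solution from Lemma \ref{compact} with $\tau=1/j$.

Fix $\ell\in\mathbb N$ and apply Lemma \ref{compact} (3) with $\psi=\psi_0-\ell-1$. For large $j$ we find $|df_j|\leq C_\ell$ wherever $f_j-\psi_0\geq-\ell$. So the functions $\max(f_j-\psi_0,-\ell)$ are uniformly Lipschitz. Along a diagonal subsequence they converge uniformly for every $\ell$. Hence $f_j$ converges to a continuous function $f:\Omega\to[-\infty,0]$ which vanishes on $S$.

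Near any point where $f$ is finite, $f_j$ and $df_j$ are uniformly bounded. The interior and boundary estimates of \cite[Chapters 6 and 13]{GT} show that the convergence is smooth there, so $f$ solves the equation. The graph is closed because $f$ is continuous.
\end{proof}

\subsection{Scalar curvature and boundary mean curvature}
From now on $\Sigma$ denotes the graph in Proposition \ref{graph}. Its boundary $S\times\{0\}$ is isometric to $S$. Let $\bar\nu$ and $\bar H$ be the outward conormal and the mean curvature of this boundary in $\Sigma$.

\begin{lem}[cf. \cite{SY2,LY}]\label{SY}
Put $X=-D\log\theta-\kappa\theta T$ and $q=\frac12(R_g+n(n-1)\kappa^2)-(n-1)|d\kappa|$. Then
\begin{align}
\tfrac12R_\Sigma+\dv_\Sigma X-|X|^2&\geq q&&\text{on }\Sigma,\label{SYint}\\
\bar H-\langle X,\bar\nu\rangle&\geq\sqrt{H^2-(n-1)^2\kappa^2}&&\text{on }S.\label{SYbdy}
\end{align}
\end{lem}

\begin{proof}
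We have $H_\Sigma=\kappa(n-1+\theta^2)$. By \eqref{basic} and \eqref{jacobi},
\begin{align*}
\dv_\Sigma X-|X|^2&=-\theta^{-1}\Delta_\Sigma\theta-3\kappa\,T\theta-\theta\,T\kappa-n\kappa^2\theta^2\\
&=|A|^2+\Ric(\nn,\nn)+\kappa A(T,T)-n\kappa^2\theta^2+(n-1)\theta^{-1}T\kappa .
\end{align*}
The Gauss equation is $R_\Sigma=R_g-2\Ric(\nn,\nn)+H_\Sigma^2-|A|^2$. The restriction $g'$ of $g$ to $\Sigma$ is the induced metric minus $dt^2$, so
\[
|A-\kappa g'|^2=|A|^2-2\kappa H_\Sigma+2\kappa A(T,T)+\kappa^2(n-1+\theta^4).
\]
Combining these three identities gives
\[
\tfrac12R_\Sigma+\dv_\Sigma X-|X|^2=\tfrac12|A-\kappa g'|^2+\tfrac12\big(R_g+n(n-1)\kappa^2\big)+(n-1)\theta^{-1}T\kappa .
\]
As $|T\kappa|\leq\theta|d\kappa|$, this proves \eqref{SYint}.

On $S$, let $\nu$ be the outward normal of $\Omega$ and $z=\p_\nu f$. Since $f$ is constant on $S$,
\[
\bar\nu=\theta(\nu+z\p_t),\qquad T=\theta z\bar\nu,\qquad\bar H=\theta H,\qquad\tr_SA=\theta zH .
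\]
Using $A(\bar\nu,\bar\nu)=H_\Sigma-\tr_SA$, we get
\[
\langle X,\bar\nu\rangle=z\big(A(\bar\nu,\bar\nu)-\kappa\theta^2\big)=z\big((n-1)\kappa-\theta zH\big).
\]
Hence $\bar H-\langle X,\bar\nu\rangle=H\sqrt{1+z^2}-(n-1)\kappa z$, and \eqref{SYbdy} follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Patching to a Euclidean end}\label{AF}

\begin{proof}[Proof of Theorem \ref{QL}]
Suppose that $\int_S(\zeta-4\rho\zeta^2)>0$. Keep only the component of the Jang graph which contains $S$, and still call it $\Sigma$. By hypothesis, $q>0$. Attach $E=\{|x|\geq\rho\}\subset\R^n$ to $\Sigma$ along $S$, using Gaussian collars to define the smooth structure. This gives a manifold $N$ with a complete continuous metric $G$, smooth on each side of $S$. For admissible $\phi$ define
\[
\mQ(\phi)=\int_{N\setminus S}\Big(|d\phi|^2+\tfrac12R_G\phi^2\Big)+\int_S\Big(\bar H-\frac{n-1}\rho\Big)\phi^2 .
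\]

\emph{Step 1. Positivity of $\mQ$.} Let $a$ be the value of $\phi$ near the infinity of $E$, and let $w=\phi-a$ on $E$. Lemma \ref{SY} and the divergence theorem give
\[
\mQ(\phi)\geq\int_\Sigma\big(|D\phi+\phi X|^2+q\phi^2\big)+\int_E|dw|^2+\int_S\zeta\phi^2 .
\]
Expanding $\int_E|dw+w\,d\log|x||^2\geq0$ and integrating by parts, we obtain
\begin{equation}\label{hardy}
\int_E|dw|^2\geq\frac1\rho\int_Sw^2+(n-3)\int_E\frac{w^2}{|x|^2}.
\end{equation}
Since $4\rho\zeta\geq-1$, on $S$ we have
\[
\zeta\phi^2=\zeta a^2+2a\zeta w+\zeta w^2\geq(\zeta-4\rho\zeta^2)a^2-\frac{w^2}{2\rho}.
\]
Therefore, using \eqref{hardy} twice,
\begin{align*}
\int_E|dw|^2+\int_S\zeta\phi^2&\geq\frac12\int_E|dw|^2+a^2\int_S(\zeta-4\rho\zeta^2)\\
&\geq c\int_E\big(|d\phi|^2+|x|^{-n-1}\phi^2\big),
\end{align*}
where $c>0$ does not depend on $\phi$. Fix a compact collar neighbourhood $U$ of $S$ in $N$. On $U\cap\Sigma$ the field $X$ is bounded and $q$ has a positive lower bound. So there are $c'>0$ and a function $Q$ as in Theorem \ref{BW} such that
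\begin{equation}\label{coercive}
\mQ(\phi)\geq c'\|\phi\|^2_{H^1(U)}\qquad\text{and}\qquad\mQ(\phi)\geq4\int_NQ\phi^2\,d\mu_G
\end{equation}
for all admissible $\phi$.

\emph{Step 2. Smoothing the corner.} Near $S$ write $G=dy^2+\gamma^-_y$ for $y\leq0$, in $\Sigma$, and $G=dy^2+\gamma^+_y$ for $y\geq0$, in $E$. Extend both families $\gamma^\pm_y$ smoothly across $y=0$. Take a smooth function $\chi:\R\to[0,1]$ which is $0$ on $(-\infty,-\frac12]$ and $1$ on $[\frac12,\infty)$. Let $G_\eps$ equal $G$ outside the strip $\{|y|<\eps\}$, and on the strip let
\[
G_\eps=dy^2+\gamma^-_y+\chi(y/\eps)(\gamma_y^+-\gamma_y^-).
\]
This is a smooth complete metric. Because $\gamma^+_0=\gamma^-_0$, we have $G_\eps-G=O(\eps)$, and the slices of $G_\eps$ have intrinsic curvature and second fundamental form bounded independently of $\eps$. If $\mathsf H$ denotes their mean curvature with respect to $\p_y$, it follows that $\frac12R_{G_\eps}=-\p_y\mathsf H+O(1)$. Integrating by parts in $y$,
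\[
\int_{|y|<\eps}\tfrac12R_{G_\eps}\phi^2\,d\mu_{G_\eps}=\int_{y=-\eps}\mathsf H\phi^2-\int_{y=\eps}\mathsf H\phi^2+O\Big(\int_{|y|<\eps}|\phi||d\phi|+\phi^2\Big).
\]
The same computation applies to $G$ on each half of the strip. It produces the same terms at $y=\pm\eps$, and terms at $y=0$ which cancel the integral over $S$ in $\mQ$.

Let $\mQ_\eps(\phi)=\int_N(|d\phi|^2+\frac12R_{G_\eps}\phi^2)$, computed with $G_\eps$. The trace inequality on the slices gives $\int_{|y|<\eps}\phi^2\leq C\eps\|\phi\|^2_{H^1(U)}$. Hence
\[
|\mQ_\eps(\phi)-\mQ(\phi)|\leq C\int_{|y|<\eps}\big(\eps|d\phi|^2+|\phi||d\phi|+\phi^2\big)\leq C\sqrt\eps\,\|\phi\|_{H^1(U)}^2 .
\]
By \eqref{coercive}, for small $\eps$ and all admissible $\phi$,
\[
\mQ_\eps(\phi)\geq\tfrac12\mQ(\phi)\geq\int_NQ\phi^2\,d\mu_{G_\eps}.
\]
This contradicts Theorem \ref{BW}.
\end{proof}

\section{Completeness and shielding}\label{Complete}

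\begin{proof}[Proof of Theorem \ref{main}]
If the theorem fails, we may assume by Section \ref{Prelim} that $m_0<0$. Proposition \ref{round} gives a complete manifold $(\Omega,\tg)$ with round boundary and $R_{\tg}\geq-n(n-1)$. Let $\kappa>1$ be a constant, so that $R_{\tg}+n(n-1)\kappa^2>0$. The inequalities in Proposition \ref{round} (3) are strict. So, for $\kappa$ close to $1$, we still have $H>(n-1)\kappa$, $4\rho|\zeta|<1$ and $\int_S(\zeta-4\rho\zeta^2)>0$. This contradicts Theorem \ref{QL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{QST}]
If $\p U_0$ is empty, Theorem \ref{main} applies. Otherwise, cut $M$ along a compact hypersurface beyond $\overline{U_0}$ and attach cylindrical ends. This does not change the hypotheses, so we may assume that $M$ is complete and that $R_g$ is bounded below outside $U_0$. Suppose again that $m_0<0$.

Let $d_i=\dist(\cdot,U_i)$. For a constant $\Lambda\geq2/D_0$ define the Lipschitz function
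\[
k=\min\Big(1,\frac{d_2}{D_1}\Big)\cdot\min\Big(\Lambda,\frac2{(D_0-d_1)_+}\Big).
\]
It vanishes on $U_2$ and equals $\Lambda$ outside $U_0$. Almost everywhere,
\[
2|dk|\leq\frac4{D_0D_1}\quad\text{on }\overline{U_1}\setminus U_2,\qquad2|dk|\leq k^2\quad\text{on }U_0\setminus\overline{U_1}.
\]
Choose $\Lambda$ so large that $\Lambda^2+2(R_g+n(n-1))\geq0$ outside $U_0$. Then take $(\Omega,\tg)$ from Proposition \ref{round} with $\eps$ small. Hypothesis (2) is a strict inequality on a compact set, and $\frac n{n-1}>1$. Checking each of the four regions, we obtain
\[
R_{\tg}+n(n-1)+\frac n{n-1}k^2\geq2|dk|_{\tg}\qquad\text{almost everywhere on }\Omega .
\]
For $\sigma>0$, the function $\kappa=1+\sigma+\frac k{n-1}$ therefore satisfies
\[
R_{\tg}+n(n-1)\kappa^2-2(n-1)|d\kappa|_{\tg}\geq2n(n-1)\sigma\qquad\text{almost everywhere}.
\]
It is locally constant outside a compact subset of the interior of $\Omega$. After mollification it is smooth, the left side is positive everywhere, and still $\kappa=1+\sigma$ on $S$. For small $\sigma$ this contradicts Theorem \ref{QL}, exactly as in the previous proof.
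\end{proof}

\end{document}
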